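# Junction of an elastic plate and an elastic beam: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract** – A vertical beam of radius $r^\varepsilon$ stands on a horizontal plate of thickness $\varepsilon$. Both are linearly elastic, and the structure is clamped at the upper end of the beam and along the edge of the plate. Gaudiello, Monneau, Mossino, Murat and Sili found the limit problem, with its six junction conditions, when $r^\varepsilon\gg\varepsilon^2$. We give a short proof of their whole theorem, using only Korn's inequality on fixed domains and standard facts on Sobolev spaces. An appendix shows that their assumption can be weakened to $r^\varepsilon\gg\varepsilon^3$, which is sharp in the coupled case.

**Contents**

1. Introduction
2. The result
3. The *a priori* estimates and the weak limits
4. The constraints at the junction
5. The choice of test functions
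6. Proof of the strong convergences and of Corollary 1
7. Appendix

## 1 Introduction

Fix two bounded connected Lipschitz open sets $\omega^a,\omega^b\subset\mathbb R^2$ with $0\in\omega^b$. Let $\varepsilon$ run through a positive sequence tending to zero, and let $r=r^\varepsilon>0$ also tend to zero. The beam $r\omega^a\times(0,1)$ and the plate $\omega^b\times(-\varepsilon,0)$, glued along $r\omega^a\times\{0\}$, form a domain $\Omega^\varepsilon$. Its equilibrium displacement $\overline U^\varepsilon\in Y^\varepsilon$ satisfies, for every $U\in Y^\varepsilon$,

$$\int_{\Omega^\varepsilon}[A^\varepsilon e(\overline U^\varepsilon),e(U)]\,dx=\int_{\Omega^\varepsilon}\big(F^\varepsilon\cdot U+[G^\varepsilon,e(U)]\big)\,dx+\int_{\partial\Omega^\varepsilon}H^\varepsilon\cdot U\,d\sigma. \tag{1}$$

Here:

- $Y^\varepsilon$ consists of the fields in $H^1(\Omega^\varepsilon)^3$ that vanish on $r\omega^a\times\{1\}$ and on $\partial\omega^b\times(-\varepsilon,0)$.
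- $e(U)$ is the symmetric part of $\nabla U$, and $[\cdot,\cdot]$ is the Euclidean product of matrices.
- $A^\varepsilon$ equals $A^a$ in the beam and $k^\varepsilon A^b$ in the plate, with $k^\varepsilon>0$. Both $A^a$ and $A^b$ are fixed coercive linear maps on symmetric $3\times3$ matrices, not necessarily self-adjoint.
- The loads $F^\varepsilon,G^\varepsilon,H^\varepsilon$ are square integrable.

Gaudiello, Monneau, Mossino, Murat and Sili [7, 8] proved that, for $r\gg\varepsilon^2$, the behaviour of (1) is governed by the limit $q$ of

$$q^\varepsilon=k^\varepsilon\varepsilon^3/r^2 .$$

For $0<q<\infty$ one obtains a beam coupled to a plate. For $q=\infty$ only the beam deforms in the limit, and for $q=0$ only the plate does.

We keep the scaling and the plan of [8], whose sections we quote from the arXiv version. We treat the three values of $q$ together, and replace the three difficult steps as follows.

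- **Torsion and warping.** In [8, §§5.3 and 8.1] these require two separate arguments, one of which quotes a Korn-type estimate in $H^{-1}(0,1;H^1(\omega^a))$. Here one orthogonal projection gives the torsion angle, its two boundary values and the warping (Lemma 2). This develops the device of testing against a divergence-free field, which [8] attributes to Murat and Sili.
- **The vertical junction condition.** We start from the same thickness average as [8, §5.2]. There it is split by solving two Dirichlet problems, and $H^2$ regularity is invoked. We just integrate its gradient along rays (Lemma 3). The $L^4$ bound used for the horizontal components comes from [8, §5.3].
- **Test functions.** In the coupled case, [8, §6.3] inserts a transition layer in the beam and estimates its strain term by term. We use fields that equal a vertical translation near the junction. They need no correction, and they are dense (Lemma 4). The underlying fact about the capacity of a point is classical, and [8] uses it for $q=0$; see also [6]. Making displacements rigid near a junction is likewise a familiar idea; see for instance [9].

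For thin plates, beams and their junctions in general, see [4, 10]. The description of limit strains by triples $(u,v,w)$ is due to Murat and Sili [11]. Related problems are studied in [2, 3, 5, 6]. The closest later work is that of Blanchard and Griso [1], who treat a nonlinearly elastic rod passing through a plate, without assuming $r\gg\varepsilon^2$. Their proof rests on decomposition theorems for displacements of thin domains and again on an auxiliary elliptic problem. Neither is needed below.

## 2 The result

### 2.1 The rescaled problem

Greek indices range over $\{1,2\}$, and $i$ ranges over $\{a,b\}$. We write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$, $x^R=(-x_2,x_1)$ and $\hat u=(u_1,u_2)$. The letter $C$ denotes constants independent of $\varepsilon$. Set

$$\Omega^a=\omega^a\times(0,1),\qquad \Omega^b=\omega^b\times(-1,0),\qquad \Sigma^a=\partial\omega^a\times(0,1).$$

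The clamped parts of the boundary are $\Gamma^a=\omega^a\times\{1\}$ and $\Gamma^b=\partial\omega^b\times(-1,0)$.

Given a normalizing factor $\lambda^\varepsilon>0$, associate with $U\in Y^\varepsilon$ the pair

$$u^a(x)=\lambda^\varepsilon\,(r\hat U,U_3)(rx',x_3),\qquad u^b(x)=\lambda^\varepsilon\,(\hat U/\varepsilon,U_3)(x',\varepsilon x_3).$$

These pairs form the space $\mathcal Y^\varepsilon$ of all $(u^a,u^b)\in H^1(\Omega^a)^3\times H^1(\Omega^b)^3$ such that $u^i=0$ on $\Gamma^i$ and

$$(\hat u^a/r,\;u^a_3)(x',0)=(\varepsilon\hat u^b,\;u^b_3)(rx',0)\quad\text{for a.e. }x'\in\omega^a. \tag{2}$$

The scaled strains are

$$e^{a\varepsilon}(u)=\begin{pmatrix}r^{-2}e_{\alpha\beta}(u)&r^{-1}e_{\alpha3}(u)\\ r^{-1}e_{3\alpha}(u)&e_{33}(u)\end{pmatrix},\qquad e^{b\varepsilon}(u)=\begin{pmatrix}e_{\alpha\beta}(u)&\varepsilon^{-1}e_{\alpha3}(u)\\ \varepsilon^{-1}e_{3\alpha}(u)&\varepsilon^{-2}e_{33}(u)\end{pmatrix}.$$

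Let $\overline u^\varepsilon=(\overline u^{a\varepsilon},\overline u^{b\varepsilon})\in\mathcal Y^\varepsilon$ correspond to $\overline U^\varepsilon$, and put $\overline e^{i\varepsilon}=e^{i\varepsilon}(\overline u^{i\varepsilon})$. After multiplication by $(\lambda^\varepsilon/r)^2$, equation (1) becomes

$$B^a\big(\overline e^{a\varepsilon},e^{a\varepsilon}(u^a)\big)+q^\varepsilon B^b\big(\overline e^{b\varepsilon},e^{b\varepsilon}(u^b)\big)=\sum_i L^{i\varepsilon}\big(u^i,e^{i\varepsilon}(u^i)\big)\qquad\forall u\in\mathcal Y^\varepsilon. \tag{3}$$

Here $B^i(\xi,\eta)=\int_{\Omega^i}[A^i\xi,\eta]\,dx$, and the rescaled loads enter through

$$L^{a\varepsilon}(u,\xi)=\int_{\Omega^a}\big(f^{a\varepsilon}\cdot u+[g^{a\varepsilon},\xi]\big)\,dx+\int_{\Sigma^a}h^{a\varepsilon}\cdot u\,d\sigma,$$

$$L^{b\varepsilon}(u,\xi)=\int_{\Omega^b}\big(f^{b\varepsilon}\cdot u+[g^{b\varepsilon},\xi]\big)\,dx+\int_{\omega^b}\big(h^{b\varepsilon}_+\cdot u(\cdot,0)+h^{b\varepsilon}_-\cdot u(\cdot,-1)\big)\,dx'.$$

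As in [8], we assume that

$$q^\varepsilon\to q\in[0,\infty],\qquad (f^{i\varepsilon},g^{i\varepsilon},h^{a\varepsilon},h^{b\varepsilon}_\pm)\rightharpoonup(f^i,g^i,h^a,h^b_\pm)\ \text{ weakly in }L^2. \tag{4}$$

We define $L^i$ like $L^{i\varepsilon}$, with the limit loads.

### 2.2 The spaces of the limit problem

For the beam, $\mathcal Z^a$ is the space of triples $z^a=(u^a,v^a,w^a)$ of the following form.

- $u^a_\alpha\in H^2_0(0,1)$ and $u^a_3=\zeta^a-x'\cdot\partial_3\hat u^a$, where $\zeta^a\in H^1(0,1)$ and $\zeta^a(1)=0$.
- $\hat v^a=c\,x^R$ with $c\in H^1_0(0,1)$, and $v^a_3\in L^2(0,1;H^1(\omega^a))$ has zero mean on almost every cross section.
- $w^a_\alpha\in L^2(0,1;H^1(\omega^a))$ and $w^a_3=0$, with $\int_{\omega^a}\hat w^a\,dx'=0$ and $\int_{\omega^a}\hat w^a\cdot x^R\,dx'=0$ for a.e. $x_3$.

For the plate, $\mathcal Z^b$ is the space of triples $z^b=(u^b,v^b,w^b)$ of the following form.

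- $u^b_3\in H^2_0(\omega^b)$ and $u^b_\alpha=\zeta^b_\alpha-x_3\partial_\alpha u^b_3$, where $\zeta^b_\alpha\in H^1_0(\omega^b)$.
- $v^b_3=w^b_\alpha=0$, while $v^b_\alpha,w^b_3\in L^2(\omega^b;H^1(-1,0))$ have zero mean in $x_3$ for a.e. $x'$.

Both spaces are normed by the Sobolev norms of the functions just listed. The limit strains are

$$e^a(z^a)=\begin{pmatrix}e_{\alpha\beta}(w^a)&e_{\alpha3}(v^a)\\ e_{3\alpha}(v^a)&e_{33}(u^a)\end{pmatrix},\qquad e^b(z^b)=\begin{pmatrix}e_{\alpha\beta}(u^b)&e_{\alpha3}(v^b)\\ e_{3\alpha}(v^b)&e_{33}(w^b)\end{pmatrix}.$$

On $\mathcal Z^i$ we have the continuous forms

$$\mathcal B^i(\overline z^i,z^i)=B^i\big(e^i(\overline z^i),e^i(z^i)\big),\qquad \mathcal L^i(z^i)=L^i\big(u^i,e^i(z^i)\big).$$

Finally, let

$$\mathcal Z=\{(z^a,z^b)\in\mathcal Z^a\times\mathcal Z^b:\ u^a_3(\cdot,0)=u^b_3(0)\},$$

$$\mathcal Z_\infty=\{z^a\in\mathcal Z^a:\ u^a_3(\cdot,0)=0\},\qquad \mathcal Z_0=\{z^b\in\mathcal Z^b:\ u^b_3(0)=0\}.$$

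The six junction conditions contained in the definition of $\mathcal Z$ are $u^a_\alpha(0)=\partial_3u^a_\alpha(0)=c(0)=0$ and $\zeta^a(0)=u^b_3(0)$.

### 2.3 The main result

Throughout, convergence of displacements is meant in $H^1(\Omega^i)^3$, and convergence of strains in $L^2(\Omega^i)^{3\times3}$. We write $\overline z^i=(\overline u^i,\overline v^i,\overline w^i)$.

**Theorem 1** ([8, Theorem 1]). *Assume (4) and $r/\varepsilon^2\to\infty$.*

*1) Let $0<q<\infty$. There is a unique $\overline z\in\mathcal Z$ such that*

$$\mathcal B^a(\overline z^a,z^a)+q\,\mathcal B^b(\overline z^b,z^b)=\mathcal L^a(z^a)+\mathcal L^b(z^b)\qquad\forall z\in\mathcal Z.$$

*For $i=a,b$ one has $\overline u^{i\varepsilon}\rightharpoonup\overline u^i$ and $\overline e^{i\varepsilon}\rightharpoonup e^i(\overline z^i)$. These convergences are strong if $g^{a\varepsilon}$ and $g^{b\varepsilon}$ converge strongly.*

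*2) Let $q=\infty$. There is a unique $\overline z^a\in\mathcal Z_\infty$ such that*

$$\mathcal B^a(\overline z^a,z^a)=\mathcal L^a(z^a)\qquad\forall z^a\in\mathcal Z_\infty.$$

*One has $\overline u^{a\varepsilon}\rightharpoonup\overline u^a$ and $\overline e^{a\varepsilon}\rightharpoonup e^a(\overline z^a)$, while $\overline u^{b\varepsilon}\to0$ and $\overline e^{b\varepsilon}\to0$ strongly. If $g^{a\varepsilon}$ converges strongly, all these convergences are strong and $\sqrt{q^\varepsilon}\,\overline e^{b\varepsilon}\to0$ strongly.*

*3) Let $q=0$. There is a unique $\overline z^b\in\mathcal Z_0$ such that*

$$\mathcal B^b(\overline z^b,z^b)=\mathcal L^b(z^b)\qquad\forall z^b\in\mathcal Z_0.$$

*One has $q^\varepsilon\overline u^{b\varepsilon}\rightharpoonup\overline u^b$ and $q^\varepsilon\overline e^{b\varepsilon}\rightharpoonup e^b(\overline z^b)$, while $q^\varepsilon\overline u^{a\varepsilon}\to0$ and $q^\varepsilon\overline e^{a\varepsilon}\to0$ strongly. If $g^{b\varepsilon}$ converges strongly, all these convergences are strong and $\sqrt{q^\varepsilon}\,\overline e^{a\varepsilon}\to0$ strongly.*

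**Remark 1.** The assumption $r/\varepsilon^2\to\infty$ enters only through Lemma 3. Whether it is necessary is asked in [8, Remark 1]. Section 7.2, which the proof of Theorem 1 does not use, answers this question for the present geometry.

### 2.4 The energy of the thin structure

The renormalized energy is

$$\mathcal E^\varepsilon=\Big(\frac{\lambda^\varepsilon}{r}\Big)^2\int_{\Omega^\varepsilon}[A^\varepsilon e(\overline U^\varepsilon),e(\overline U^\varepsilon)]\,dx=B^a(\overline e^{a\varepsilon},\overline e^{a\varepsilon})+q^\varepsilon B^b(\overline e^{b\varepsilon},\overline e^{b\varepsilon}).$$

**Corollary 1** ([8, Corollary 1]). *Under the strong convergence assumptions of cases 1), 2) and 3) respectively,*

$$\mathcal E^\varepsilon\to\mathcal B^a(\overline z^a,\overline z^a)+q\,\mathcal B^b(\overline z^b,\overline z^b),\qquad \mathcal E^\varepsilon\to\mathcal B^a(\overline z^a,\overline z^a),\qquad q^\varepsilon\mathcal E^\varepsilon\to\mathcal B^b(\overline z^b,\overline z^b).$$

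## 3 The *a priori* estimates and the weak limits

We use the following classical facts on a bounded connected Lipschitz open set $D\subset\mathbb R^n$, $n=2,3$. See [13, Chapter I] and [12, Chapter 2].

- **Korn's inequality.** The bound $\|u\|_{H^1(D)}\le C\|e(u)\|_{L^2(D)}$ holds for fields vanishing on a given nonempty open part of $\partial D$. It also holds for fields that are $L^2$-orthogonal to the infinitesimal rigid displacements.
- **Embeddings.** The space $H^1(D)$ maps compactly into $L^2(D)$ and $L^2(\partial D)$, and continuously into $L^4(D)$ and $L^4(\partial D)$. The space $H^2(D)$ embeds continuously in $C^0(\overline D)$.

In particular, once $\varepsilon,r\le1$,

$$\|u\|_{H^1(\Omega^i)}\le C\|e(u)\|_{L^2(\Omega^i)}\le C\|e^{i\varepsilon}(u)\|_{L^2(\Omega^i)}\qquad\text{if }u=0\text{ on }\Gamma^i, \tag{5}$$

so (3) has exactly one solution by the Lax–Milgram lemma. Moreover, if $u^\varepsilon\rightharpoonup u$ in $H^1$ and $\xi^\varepsilon\rightharpoonup\xi$ in $L^2$, the compact embeddings and (4) give

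$$L^{i\varepsilon}(u^\varepsilon,\xi^\varepsilon)\to L^i(u,\xi)\quad\text{whenever }\xi^\varepsilon\text{ or }g^{i\varepsilon}\text{ converges strongly.} \tag{6}$$

### 3.1 One estimate for the three cases

Let $\mu^\varepsilon=1$ if $q>0$, and $\mu^\varepsilon=q^\varepsilon$ if $q=0$. Put

$$\tilde u^{i\varepsilon}=\mu^\varepsilon\overline u^{i\varepsilon},\qquad \tilde e^{i\varepsilon}=\mu^\varepsilon\overline e^{i\varepsilon},\qquad \kappa^{a\varepsilon}=1/\mu^\varepsilon,\qquad \kappa^{b\varepsilon}=q^\varepsilon/\mu^\varepsilon.$$

Then (3) reads

$$\sum_i\kappa^{i\varepsilon}B^i\big(\tilde e^{i\varepsilon},e^{i\varepsilon}(u^i)\big)=\sum_iL^{i\varepsilon}\big(u^i,e^{i\varepsilon}(u^i)\big)\qquad\forall u\in\mathcal Y^\varepsilon. \tag{7}$$

The weights tend to $(\kappa^a,\kappa^b)=(1,q)$ if $q>0$, and to $(\infty,1)$ if $q=0$. Define

$$I=\{i:\kappa^i<\infty\},\qquad \mathcal Z_I=\{z\in\mathcal Z:\ z^i=0\text{ for }i\notin I\}.$$

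In the three cases $\mathcal Z_I$ is $\mathcal Z$, $\mathcal Z_\infty\times\{0\}$ and $\{0\}\times\mathcal Z_0$ respectively. All three limit problems therefore take the form

$$\overline z\in\mathcal Z_I,\qquad\sum_{i\in I}\kappa^i\mathcal B^i(\overline z^i,z^i)=\sum_{i\in I}\mathcal L^i(z^i)\qquad\forall z\in\mathcal Z_I. \tag{8}$$

Test (7) with $\tilde u^\varepsilon$. Coercivity, (4) and (5) give $\sum_i\kappa^{i\varepsilon}\|\tilde e^{i\varepsilon}\|_{L^2}^2\le C\sum_i\|\tilde e^{i\varepsilon}\|_{L^2}$. As the weights stay away from zero, it follows that

$$\sum_i\kappa^{i\varepsilon}\big(\|\tilde u^{i\varepsilon}\|_{H^1}^2+\|\tilde e^{i\varepsilon}\|_{L^2}^2\big)\le C.$$

Hence, along a subsequence,

$$\tilde u^{i\varepsilon}\rightharpoonup\overline u^i,\qquad\tilde e^{i\varepsilon}\rightharpoonup\overline e^i,\qquad\text{and both tend strongly to }0\text{ if }i\notin I. \tag{9}$$

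### 3.2 The form of the weak limits

The case of the plate is classical.

**Lemma 1.** *Let $u^\varepsilon\in H^1(\Omega^b)^3$ vanish on $\Gamma^b$, with $u^\varepsilon\rightharpoonup u$ and $e^{b\varepsilon}(u^\varepsilon)\rightharpoonup\xi$. Then $\xi=e^b(z)$ for some $z=(u,v,w)\in\mathcal Z^b$.*

*Proof.* In the limit $e_{33}(u)=e_{\alpha3}(u)=0$. So $u_3$ is independent of $x_3$, and $u_\alpha=\zeta_\alpha(x')-x_3\partial_\alpha u_3$. Since $u(\cdot,x_3)\in H^1_0(\omega^b)^3$ for a.e. $x_3$, the functions $u_3$, $\partial_\alpha u_3$ and $\zeta_\alpha$ lie in $H^1_0(\omega^b)$. In particular $u_3\in H^2_0(\omega^b)$. Take for $v_\alpha$ and $w_3$ the zero-mean primitives in $x_3$ of $2\xi_{\alpha3}$ and $\xi_{33}$. ∎

For the beam, a single assumption on the trace at the base produces all the junction conditions.

**Lemma 2.** *Let $u^\varepsilon\in H^1(\Omega^a)^3$ vanish on $\Gamma^a$, with $u^\varepsilon\rightharpoonup u$ and $\xi^\varepsilon:=e^{a\varepsilon}(u^\varepsilon)\rightharpoonup\xi$. Suppose that, for some $\ell\in\mathbb R$,*

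$$(\hat u^\varepsilon/r,\;u^\varepsilon_3)(\cdot,0)\to(0,0,\ell)\quad\text{in }L^2(\omega^a)^3. \tag{10}$$

*Then $\xi=e^a(z)$ for some $z=(u,v,w)\in\mathcal Z^a$, and $u_3(\cdot,0)=\ell$.*

*Proof.* The conclusion concerns only the limits, so we may extract subsequences freely.

*The field $w$.* On each cross section, project $\hat u^\varepsilon$ orthogonally onto the plane rigid displacements. This gives

$$\hat u^\varepsilon=d^\varepsilon(x_3)+\theta^\varepsilon(x_3)\,x^R+r^2\hat w^\varepsilon, \tag{11}$$

where $\hat w^\varepsilon(\cdot,x_3)$ is orthogonal to the constants and to $x^R$, and $e_{\alpha\beta}(\hat w^\varepsilon)=\xi^\varepsilon_{\alpha\beta}$. By Korn's inequality in $\omega^a$, the sequence $\hat w^\varepsilon$ is bounded in $L^2(0,1;H^1(\omega^a))^2$. A weak limit $\hat w$ satisfies the same orthogonality conditions, and $e_{\alpha\beta}(\hat w)=\xi_{\alpha\beta}$.

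*The field $v$.* Let $H=L^2(\omega^a)^2$. By the Poincaré–Wirtinger inequality, $\nabla'$ is an isomorphism from the zero-mean functions of $H^1(\omega^a)$ onto a closed subspace $G$ of $H$. Let $P$ be the orthogonal projection onto $G^\perp$. It annihilates constant vectors, whereas $Px^R\ne0$ because $x^R$ has nonzero curl.

Consider $p^\varepsilon=P(\hat u^\varepsilon/r)\in H^1(0,1;H)$. Since $P\nabla'u^\varepsilon_3=0$,

$$\partial_3p^\varepsilon=\frac1r\,P\big(\partial_3\hat u^\varepsilon+\nabla'u^\varepsilon_3\big)=2P(\xi^\varepsilon_{13},\xi^\varepsilon_{23}). \tag{12}$$

Also $p^\varepsilon(1)=0$, and $p^\varepsilon(0)\to0$ by (10). Hence $p^\varepsilon\rightharpoonup p$ in $H^1(0,1;H)$, with $p(0)=p(1)=0$. On the other hand, (11) gives

$$p^\varepsilon-(\theta^\varepsilon/r)\,Px^R=r\,P\hat w^\varepsilon\to0\quad\text{in }L^2(0,1;H). \tag{13}$$

So $p$ takes its values in the line spanned by $Px^R$. That is, $p=c\,Px^R$ with $c\in H^1_0(0,1)$.

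The limit of (12) now says that $2(\xi_{13},\xi_{23})-(\partial_3c)\,x^R$ belongs to $L^2(0,1;G)$. It therefore equals $\nabla'v_3$ for some $v_3\in L^2(0,1;H^1(\omega^a))$ with zero mean on the cross sections. With $v=(c\,x^R,v_3)$ we get $e_{\alpha3}(v)=\xi_{\alpha3}$.

*The field $u$.* By (13), $\theta^\varepsilon\to0$ in $L^2(0,1)$. So by (11), $\hat u$ depends on $x_3$ only. As $e_{\alpha3}(u)=0$, we obtain $u_3=\zeta(x_3)-x'\cdot\partial_3\hat u$.

Now $u_3\in H^1(0,1;L^2(\omega^a))$, and $1,x_1,x_2$ are linearly independent in $L^2(\omega^a)$. Hence $\zeta$ and $\partial_3u_\alpha$ lie in $H^1(0,1)$. The traces of $u$ are $0$ at $x_3=1$ and, by (10), $(0,0,\ell)$ at $x_3=0$. Comparing coefficients of $1,x_1,x_2$ gives $u_\alpha\in H^2_0(0,1)$, $\zeta(1)=0$ and $\zeta(0)=\ell$. ∎

**Remark 2.** Each map $e^i$ is injective on $\mathcal Z^i$. Indeed, $e^i(z^i)=0$ implies $e(u^i)=0$, so $u^i=0$ by (5). In the plate, $v^b$ and $w^b$ are then independent of $x_3$ and have zero mean, so they vanish. In the beam, $w^a=0$ by Korn's inequality in $\omega^a$. Applying $P$ to $(\partial_3c)\,x^R+\nabla'v^a_3=0$ gives $\partial_3c=0$, whence $c=0$ and $v^a_3=0$.

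By coercivity of $A^a$ and $A^b$, problem (8) consequently has at most one solution.

## 4 The constraints at the junction

By (2), assumption (10) is a statement about the plate alone. We now prove it.

**Lemma 3.** *Let $u^\varepsilon$ and $u$ be as in Lemma 1, and let $r\to0$ with $r/\varepsilon^2\to\infty$. Then*

$$(\varepsilon\hat u^\varepsilon,\;u^\varepsilon_3)(r\,\cdot,0)\to(0,0,u_3(0))\quad\text{in }L^2(\omega^a)^3. \tag{14}$$

*Proof.* Write $\|\cdot\|$ for the norm of $L^2(\omega^a)$. Fix $t_0>0$ such that $t\omega^a\subset\omega^b$ for $0<t\le t_0$. For such $t$, Hölder's inequality and a change of variables give

$$\|\varphi(t\,\cdot)\|\le C\,t^{-2/p}\,\|\varphi\|_{L^p(\omega^b)},\qquad p=2,4. \tag{15}$$

The traces $\hat u^\varepsilon(\cdot,0)$ are bounded in $L^4(\omega^b)$. Hence $\|\varepsilon\hat u^\varepsilon(r\,\cdot,0)\|\le C\varepsilon r^{-1/2}\to0$.

For the third component, use the weight $\rho(x_3)=-6x_3(1+x_3)$. It is nonnegative on $[-1,0]$, has integral $1$ and vanishes at both ends. Set $M^\varepsilon=\int_{-1}^0\rho\,u^\varepsilon_3\,dx_3\in H^1(\omega^b)$. Then $M^\varepsilon\to u_3$ in $L^2(\omega^b)$, and

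$$\|u^\varepsilon_3(\cdot,0)-M^\varepsilon\|_{L^2(\omega^b)}\le\|\partial_3u^\varepsilon_3\|_{L^2(\Omega^b)}\le C\varepsilon^2. \tag{16}$$

An integration by parts in $x_3$ gives

$$\partial_\alpha M^\varepsilon=2\int_{-1}^0\rho\,e_{\alpha3}(u^\varepsilon)\,dx_3+\int_{-1}^0(\partial_3\rho)\,u^\varepsilon_\alpha\,dx_3.$$

The first term is $O(\varepsilon)$ in $L^2(\omega^b)$, and the second is bounded in $L^4(\omega^b)$. By (15),

$$\|(\nabla'M^\varepsilon)(t\,\cdot)\|\le C\big(\varepsilon t^{-1}+t^{-1/2}\big)\le Ct^{-1/2}\qquad\text{for }\varepsilon^2\le t\le t_0.$$

Fix $\delta\in(0,t_0]$. For small $\varepsilon$ we have $\varepsilon^2\le r\le\delta$, and integration along the rays $t\mapsto tx'$ yields

$$\|M^\varepsilon(\delta\,\cdot)-M^\varepsilon(r\,\cdot)\|\le C\int_r^\delta\|(\nabla'M^\varepsilon)(t\,\cdot)\|\,dt\le C\sqrt\delta. \tag{17}$$

The first inequality is immediate for smooth functions, and extends to $H^1(\omega^b)$ by density and (15). Combining (15), (16) and (17), we find

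$$\|u^\varepsilon_3(r\,\cdot,0)-u_3(0)\|\le C\frac{\varepsilon^2}{r}+C\sqrt\delta+\frac C\delta\|M^\varepsilon-u_3\|_{L^2(\omega^b)}+\|u_3(\delta\,\cdot)-u_3(0)\|,$$

with $C$ independent of $\delta$. Let $\varepsilon\to0$ and then $\delta\to0$. Since $u_3\in H^2(\omega^b)$ is continuous, (14) follows. ∎

**Application.** Take the subsequence in (9), and apply Lemmas 1 and 3 to $\tilde u^{b\varepsilon}$. By (2) and (14), the sequence $\tilde u^{a\varepsilon}$ satisfies (10) with $\ell=\overline u^b_3(0)$, so Lemma 2 applies to it. We obtain $\overline z\in\mathcal Z$ with displacements $\overline u^i$ and strains $e^i(\overline z^i)=\overline e^i$. If $i\notin I$, then $\overline e^i=0$, so $\overline z^i=0$ by Remark 2. Thus $\overline z\in\mathcal Z_I$.

## 5 The choice of test functions

Call $z\in\mathcal Z$ *simple* if it has the following two properties.

- The fields $v^i$ and $w^i$ belong to $H^1(\Omega^i)^3$ and vanish on $\Gamma^i$.
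- For some $\ell\in\mathbb R$ and $\delta>0$, both $z^a$ on $\{x_3<\delta\}$ and $z^b$ on $\{|x'|<\delta\}$ equal the triple $((0,0,\ell),0,0)$.

The simple elements form a vector space.

**Lemma 4.** *The simple elements of $\mathcal Z_I$ are dense in $\mathcal Z_I$.*

*Proof.* Choose $\phi^a\in C^\infty[0,1]$ with $\phi^a(1)=0$ and $\phi^b\in\mathcal D(\omega^b)$, both equal to $1$ near the origin. The element $z_*$ defined by

$$u^a=(0,0,\phi^a),\qquad u^b=(-x_3\nabla'\phi^b,\phi^b),\qquad v^i=w^i=0$$

is simple. Let $z\in\mathcal Z_I$ and $\ell=\zeta^a(0)=u^b_3(0)$. If $I\ne\{a,b\}$, then $\ell=0$. Otherwise we reduce to $\ell=0$ by subtracting $\ell z_*$.

The functions describing $z$ are now independent of one another. We approximate them separately, leaving unchanged those that are zero.

- The functions $u^a_\alpha\in H^2_0(0,1)$ and $\zeta^a,c\in H^1_0(0,1)$ are limits of functions in $\mathcal D(0,1)$.
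- The functions $\zeta^b_\alpha\in H^1_0(\omega^b)$ and $u^b_3\in H^2_0(\omega^b)$ are limits of functions in $\mathcal D(\omega^b\setminus\{0\})$, because $u^b_3(0)=0$. This is Lemma 5 in the Appendix.
- Each of $v^a_3$ and $w^a$ ranges over a space $L^2(0,1;X)$, and each of $v^b$ and $w^b$ over a space $L^2(\omega^b;X)$. Here $X$ is the closed subspace of $H^1$, in the remaining variables, defined by the conditions of Section 2.2. Finite sums of products $\varphi\psi$ are dense in these spaces, with $\psi\in X$ and with $\varphi\in\mathcal D(0,1)$ or $\varphi\in\mathcal D(\omega^b\setminus\{0\})$ respectively.

The resulting approximations of $z$ are simple and belong to $\mathcal Z_I$. ∎

**Application.** For a simple $z\in\mathcal Z_I$, set

$$u^{a\varepsilon}=u^a+rv^a+r^2w^a,\qquad u^{b\varepsilon}=u^b+\varepsilon v^b+\varepsilon^2w^b.$$

As soon as $r\omega^a\subset\{|x'|<\delta\}$, both sides of (2) equal $(0,0,\ell)$, so this pair belongs to $\mathcal Y^\varepsilon$. The definitions of $\mathcal Z^a$ and $\mathcal Z^b$ give

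$$e_{\alpha\beta}(u^a)=e_{\alpha3}(u^a)=e_{\alpha\beta}(v^a)=0,\qquad e_{\alpha3}(u^b)=e_{33}(u^b)=e_{33}(v^b)=0.$$

Therefore $u^{i\varepsilon}\to u^i$ and $e^{i\varepsilon}(u^{i\varepsilon})\to e^i(z^i)$ strongly.

Insert this pair in (7). The terms with $i\notin I$ vanish identically, and the others converge by (6) and (9). So the equation in (8) holds for simple $z$, and by Lemma 4 for all $z\in\mathcal Z_I$.

Thus $\overline z$ solves (8), and by Remark 2 it is the only solution. The argument applies to any subsequence, so (9) holds for the whole sequence. This proves all the assertions of Theorem 1 that do not assume strong convergence of the loads.

## 6 Proof of the strong convergences and of Corollary 1

In each of the three cases, the extra assumption is that $g^{i\varepsilon}$ converges strongly for $i\in I$. For $i\notin I$ we already know that $\tilde e^{i\varepsilon}\to0$ strongly. So (6) applies to both indices. Testing (7) with $\tilde u^\varepsilon$ and (8) with $\overline z$, we get

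$$\mu^\varepsilon\mathcal E^\varepsilon=\sum_i\kappa^{i\varepsilon}B^i(\tilde e^{i\varepsilon},\tilde e^{i\varepsilon})=\sum_iL^{i\varepsilon}(\tilde u^{i\varepsilon},\tilde e^{i\varepsilon})\longrightarrow\sum_{i\in I}\mathcal L^i(\overline z^i)=\sum_{i\in I}\kappa^iB^i(\overline e^i,\overline e^i).$$

This is Corollary 1. Since $\overline e^i=0$ for $i\notin I$, it also gives

$$\sum_i\kappa^{i\varepsilon}B^i(\tilde e^{i\varepsilon}-\overline e^i,\tilde e^{i\varepsilon}-\overline e^i)=\mu^\varepsilon\mathcal E^\varepsilon-\sum_{i\in I}\kappa^{i\varepsilon}\Big(B^i(\tilde e^{i\varepsilon},\overline e^i)+B^i(\overline e^i,\tilde e^{i\varepsilon}-\overline e^i)\Big)\longrightarrow0.$$

By coercivity, $\sqrt{\kappa^{i\varepsilon}}\,(\tilde e^{i\varepsilon}-\overline e^i)\to0$ strongly for both indices.

For $i\notin I$, this reads $\sqrt{q^\varepsilon}\,\overline e^{i\varepsilon}\to0$, as asserted in cases 2) and 3).

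For $i\in I$, it is the strong convergence of the scaled strains. Each entry of $e(\tilde u^{i\varepsilon})$ is the corresponding entry of $\tilde e^{i\varepsilon}$ multiplied by $1$ or by a factor tending to zero. Hence $e(\tilde u^{i\varepsilon})$ converges strongly, necessarily to $e(\overline u^i)$. By (5), $\tilde u^{i\varepsilon}\to\overline u^i$ strongly. This completes the proof of Theorem 1. ∎

## 7 Appendix

### 7.1 The density argument

**Lemma 5.** *The space $\mathcal D(\omega^b\setminus\{0\})$ is dense in $H^1_0(\omega^b)$ and in $\{u\in H^2_0(\omega^b):u(0)=0\}$.*

*Proof.* This is the standard duality argument. Let $m\in\{1,2\}$, and let $T$ be a continuous linear form on $H^m_0(\omega^b)$ that vanishes on $\mathcal D(\omega^b\setminus\{0\})$. As a distribution, $T$ is supported at the origin, so its Fourier transform is a polynomial $Q$. With $\phi^b$ as in Lemma 4, we have $T=\phi^bT\in H^{-m}(\mathbb R^2)$, that is,

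$$\int_{\mathbb R^2}|Q(y)|^2(1+|y|^2)^{-m}\,dy<\infty.$$

For $m=1$ this forces $Q=0$. For $m=2$ it forces $Q$ to be constant, so that $T$ is a multiple of $u\mapsto u(0)$. In both cases $T$ vanishes on the space in the statement, and the Hahn–Banach theorem gives the result. ∎

### 7.2 The assumption on the radius

**Proposition 1.** *Theorem 1 and Corollary 1 remain true if $r/\varepsilon^2\to\infty$ is replaced by $r/\varepsilon^3\to\infty$. If instead $r/\varepsilon^3$ is bounded and $0<q<\infty$, the conclusion of Theorem 1 fails for some loads satisfying (4).*

*Proof.* For the first assertion it suffices to prove (14). Lemma 3 covers the terms of the sequence with $r\ge\varepsilon$, so we may assume $t:=r/\varepsilon\le1$.

Let $D$ be a disc centred at $0$ and containing $\omega^a$. On the fixed cylinder $D\times(-1,0)$, define

$$V^\varepsilon(x)=(\varepsilon\hat u^\varepsilon,u^\varepsilon_3)(\varepsilon x',x_3)-(0,0,u_3(0)).$$

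Then $e(V^\varepsilon)(x)=\varepsilon^2e^{b\varepsilon}(u^\varepsilon)(\varepsilon x',x_3)$, which is $O(\varepsilon)$ in $L^2$. By Korn's inequality, $V^\varepsilon=R^\varepsilon+W^\varepsilon$ with $R^\varepsilon$ rigid and $\|W^\varepsilon\|_{H^1}\le C\varepsilon$. In particular $\|W^\varepsilon(\cdot,0)\|_{L^4(D)}\le C\varepsilon$.

Lemma 3, with $(D,\varepsilon)$ in place of $(\omega^a,r)$, gives $V^\varepsilon(\cdot,0)\to0$ in $L^2(D)$. So the affine maps $R^\varepsilon(\cdot,0)$ tend to zero in $L^2(D)$, hence uniformly on $D$. Applying (15) to $W^\varepsilon(\cdot,0)$, with $D$ in place of $\omega^b$, we obtain

$$\|V^\varepsilon(t\,\cdot,0)\|_{L^2(\omega^a)}\le o(1)+C\varepsilon t^{-1/2}=o(1)+C(\varepsilon^3/r)^{1/2}\to0.$$

This is (14).

For the second assertion, take $\varphi\in\mathcal D(\mathbb R^3)$ equal to $1$ on $\omega^a\times\{0\}$, and set

$$u^a=(0,0,1-x_3),\qquad u^{b\varepsilon}=\big(0,0,\varphi(x'/r,\varepsilon x_3/r)\big).$$

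For small $\varepsilon$ this pair lies in $\mathcal Y^\varepsilon$. The strain $e^{a\varepsilon}(u^a)$ does not depend on $\varepsilon$. The strain $e^{b\varepsilon}(u^{b\varepsilon})$ is bounded pointwise by $C/(\varepsilon r)$ and is supported in $\{|x'|\le Cr,\ |x_3|\le Cr/\varepsilon\}$. Its squared $L^2$ norm is therefore at most $Cr/\varepsilon^3$, and it tends weakly to zero.

The pair solves (3) with $g^{a\varepsilon}=A^ae^{a\varepsilon}(u^a)$, $g^{b\varepsilon}=q^\varepsilon A^be^{b\varepsilon}(u^{b\varepsilon})$ and all other loads zero. These loads satisfy (4). But the limit has $\overline u^b=0$ and $\overline u^a_3(\cdot,0)=1$, which violates the junction condition. ∎

**Remark 3.** This example does not conflict with [1]. There the rod extends through the thickness of the plate, whereas here it is attached only to the upper face.
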